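\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\newcommand{\one}{\mathbf{1}}

\title{Diophantine tuples and rational distance sets over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$ and let $n$ be a non-zero rational function in one variable, in characteristic zero. We prove that a set of non-zero rational functions in which $ab+n$ is a $k$-th power for all distinct $a,b$ has at most $26$ elements, unless it belongs to one obvious family. This solves a problem from Dujella's list; for squares, no bound was known even for polynomials with $n$ of a given degree at least three. We also prove the function field Uniformity Conjecture for generalized Fermat curves with at least eight rational branch points, and a uniform analogue over $\R(t)$ of the Erd\H{o}s--Ulam conjecture. The proofs read square values as tangencies, as in work on B\"uchi's problem, and apply Langer's orbifold Bogomolov--Miyaoka--Yau inequality.
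\end{abstract}

\tableofcontents

\section{Introduction}

Fermat noticed that the product of any two of the numbers $1,3,8,120$ is one less than a square. More generally, a subset $S$ of a ring is a \emph{Diophantine tuple with property $D_k(n)$} if $ab+n$ is a $k$-th power (zero is allowed) for all distinct $a,b\in S$. He, Togb\'e and Ziegler \cite{HTZ} proved that no five positive integers have property $D_2(1)$. Over $\Q$ there are infinitely many sextuples \cite{DKMS} and no upper bound is known. A bound independent of $n$ would follow from the Bombieri--Lang conjecture, through the work of Caporaso, Harris and Mazur \cite{CHM}.

The same question has long been studied in $F[t]$, where $F$ is algebraically closed of characteristic zero. Here one has to set aside the tuples obtained from constant ones by scaling, that is, those with $S\subseteq fF$ and $n\in f^2F$ for some $f$. We call these \emph{trivial}.

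\begin{problem}\label{Prob}
Is the size of a non-trivial tuple in $F[t]$ with property $D_k(n)$, $n\ne0$, bounded in terms of $k$ and $\deg n$? Is it bounded by an absolute constant?
\end{problem}

For $k=2$, Dujella and Jurasi\'c \cite{DJ} obtained the bound $7$ when $n$ is constant, and there are bounds in $\Z[t]$ when $n$ is linear or quadratic (see \cite{Jurasic}). Recently Tsang and Yip \cite{TY} obtained the bound $6$ for every $n$ when $k\ge18$, using theorems of Mason--Stothers type. For smaller exponents, and in particular for squares, even the first question has remained open when $\deg n\ge3$; see the introduction of \cite{TY}, which refers to \cite[Problem 1.14]{Dujella}.

One obstacle is that the function field counterpart of the uniformity in \cite{CHM} is itself open (see \cite{Caporaso2}):

\begin{conjecture}[Uniformity]\label{Unif}
Let $K$ be a complex function field and let $\gamma\ge2$. The number of $K$-rational points on a non-isotrivial curve of genus $\gamma$ over $K$ is bounded in terms of $K$ and $\gamma$.
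\end{conjecture}

Caporaso \cite{Caporaso1} proved a bound which depends also on the number of places of bad reduction. For the curves attached to a Diophantine tuple, that number is not controlled in advance.

We will answer both questions in Problem \ref{Prob} affirmatively, for all $k\ge2$ and in any function field of a curve over $F$. Along the way we prove Conjecture \ref{Unif} for the relevant class of curves. The same method applies to sets of points with rational distances.

Our starting point is the treatment of B\"uchi's problem by Pasten \cite{Pasten}, which builds on Vojta \cite{Vojta} and ultimately on Bogomolov \cite{Bogomolov}. There, a polynomial taking square values at constants $a_1,a_2,\ldots$ gives a curve that is tangent to certain fixed curves wherever it meets them, and so lifts to a tower of double covers. Each cover gives a symmetric differential an additional zero, until the differential is forced to vanish on all curves of small genus.

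In our problem the $a_i$ are unknown functions of arbitrary degree, so there is no fixed surface and no fixed differential. We keep the reading of square values as tangencies. We regard both the $a_i$ and the solutions as branch curves on a single ruled surface, with suitable weights. We then estimate its orbifold Chern numbers. With enough tangencies these numbers contradict the Bogomolov--Miyaoka--Yau inequality, in the form proved by Langer \cite{Langer}.

Applying that inequality to covers branched along an arrangement is an idea of Hirzebruch \cite{Hirzebruch}. It has also been used for arrangements of sections \cite{Urzua}, for height inequalities (see for instance \cite{Tan}) and for effective forms of Bogomolov's theorem \cite{Langer}. The main work here is to make the estimate hold for arbitrary collisions of the sections, since no general position hypothesis is available.

\section{Main results}

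Throughout, $F$ is an algebraically closed field of characteristic zero, $C$ is a smooth projective curve of genus $g$ over $F$, and $K=F(C)$.

\subsection{Diophantine tuples}

\begin{theorem}\label{Dio}
Let $k\ge2$ and $n\in K^*$. Let $S\subseteq K^*$ have property $D_k(n)$, and suppose that there is no $f\in K$ with $S\subseteq fF$ and $n\in f^2F$. If $g\le1$ then $|S|\le26$. In general $|S|$ is bounded by a constant depending only on $g$.
\end{theorem}

This solves Problem \ref{Prob}. Taking $n=1$, we also see that no non-constant family of rational Diophantine $27$-tuples is parametrized by a rational or elliptic curve. We do not expect $26$ to be optimal, and the constants of \cite{DJ} and \cite{TY} are smaller in the cases they treat. The proof also applies to Euler's problem on sets whose pairwise sums are squares.

\begin{theorem}\label{Sums}
Let $g\le1$ and $k\ge2$. If $S\subseteq K$ has at least $27$ elements and $a+b$ is a $k$-th power for all distinct $a,b\in S$, then $S\subseteq fF$ for some $f\in K$.
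\end{theorem}

\subsection{Uniformity for generalized Fermat curves}

\begin{theorem}\label{Fermat}
Let $k\ge2$ and let $L_1,\ldots,L_7\in K[X]$ have degree one and distinct roots $r_1,\ldots,r_7$. Suppose that the ratios $(r_i-r_1)/(r_2-r_1)$ are not all constant. Then the number of $x\in K$ such that every $L_i(x)$ is a non-zero $k$-th power is at most a constant $N(g)$ depending only on $g$. One can take $N(0)=N(1)=27$.
\end{theorem}

The curve $y_i^k=L_i(x)$, $i=1,\ldots,m-1$, is a generalized Fermat curve, branched over the $m$ points $\infty,r_1,\ldots,r_{m-1}$. If it is non-isotrivial and $m\ge8$, then some seven of the $L_i$ satisfy our hypothesis. So Conjecture \ref{Unif} holds for all these curves over function fields in one variable. We do not prove the conjecture for other curves, nor for $m\le7$.

Theorems \ref{Dio}, \ref{Sums} and \ref{Fermat} are proved in Section \ref{SecPowers}.

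\subsection{Rational distance sets}

Ulam asked whether a dense subset of the plane can have all its distances rational, and Erd\H{o}s conjectured that infinite sets with rational distances are very special (see \cite{SZ}). Assuming Lang's conjecture, Ascher, Braune and Turchet \cite{ABT}, extending work of Shaffaf and Tao, showed that such sets in general position have bounded size. Over $\R(t)$ we need no conjecture.

\begin{theorem}\label{Dist}
Let $K_0$ be $\R(t)$ or the function field of an elliptic curve over $\R$. Let $S\subseteq K_0^2$ be such that $(x-x')^2+(y-y')^2$ is a square in $K_0$ for all $(x,y),(x',y')\in S$. Then one of the following holds:
\begin{enumerate}
\item $S$ is the image of a subset of $\R^2$ under a similarity of $K_0^2$;
\item all but at most $59$ points of $S$ lie on one line or one circle;
\item $|S|\le290$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{SecDist}.

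\subsection{Cross-ratios without simple zeroes}

Represent points of $\Pro^1(K)$ by vectors in $K^2$ and write $[a,b]$ for the determinant. The cross-ratio of four distinct points is
$$
(a,a';b,b')=\frac{[a,b]\,[a',b']}{[a,b']\,[a',b]}.
$$
Our results on powers come from the following theorem, proved in Section \ref{SecCross}.

\begin{theorem}\label{Cross}
Let $A,B\subset\Pro^1(K)$ be disjoint, with $(|A|,|B|)$ equal to $(8,28)$ or $(10,17)$. Suppose that no cross-ratio $(a,a';b,b')$ with $a,a'\in A$ and $b,b'\in B$ has a simple zero. Then every cross-ratio of four points of $A\cup B$ has degree at most $c\max\{g-1,0\}$, where $c$ is an absolute constant. In particular, all of them are constant if $g\le1$.
\end{theorem}

Theorems \ref{Fermat} and \ref{Cross} can be tested on finitely many elements of $K$, and Theorems \ref{Dio} and \ref{Sums} will be deduced from them by an argument valid over any $F$. By the Lefschetz principle we may therefore assume from now on that $F=\C$.

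\section{Some results on orbifold Euler numbers}

Let $Y$ be a normal projective surface and let $D=\sum d_iD_i$ be a \emph{boundary}, that is, a $\Q$-divisor with $0\le d_i\le1$. Langer \cite[Definition 3.1]{Langer} attaches to each $x\in Y$ a local orbifold Euler number $\epsilon(x)=\epsilon(x;Y,D)$. It is an analytic invariant, defined through an asymptotic count of symmetric differentials. At a smooth point of $Y$ it equals $1$ if $x$ is outside $D$, and $1-d_i$ if $x\in D_i$ is a smooth point of the support of $D$. The global number is the integral of $\epsilon$ with respect to the topological Euler characteristic \cite[Definition 3.4]{Langer}:
$$
\eorb(Y,D)=\sum_{v}v\cdot\chi(\{x\in Y:\epsilon(x)=v\}).
$$

\begin{theorem}[Langer]\label{BMY}
Let $(Y,D)$ be log canonical.
\begin{enumerate}
\item If a multiple of $K_Y+D$ is effective, then $(K_Y+D)^2\le3\eorb(Y,D)$.
\item If $Y$ is smooth at $x$, then $\epsilon(x)\le(1-\frac12\operatorname{mult}_xD)^2\le1$.
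\item If $f:(Y',x')\to(Y,x)$ is a finite map of normal germs and $K_{Y'}+D'=f^*(K_Y+D)$ for a boundary $D'$, then $\epsilon(x';Y',D')=\deg f\cdot\epsilon(x;Y,D)$.
\end{enumerate}
\end{theorem}

Items (1) and (2) are Theorem 0.1 and (0.2.3) of \cite{Langer}. Item (3) is the local form of Corollary 3.7 there, and comes from Definition 3.1 and Theorem 1.6. Recall that in (3) the pair $(Y',D')$ is again log canonical.

The first item of the next lemma plays the role that the lemma on ramified covers \cite[Lemma 2.10]{Vojta} has in \cite{Pasten}.

\begin{lemma}\label{Local}
Let $(Y,D)$ be log canonical at $x$.
\begin{enumerate}
\item Suppose that, in local coordinates $t,y$ at a smooth point $x$,
$$
D=\tfrac12\{y=0\}+\sum_j\alpha_j\{y=\varphi_j(t)\},
$$
where the $\varphi_j$ are distinct, non-zero, and vanish to order at least $2$. Then $\epsilon(x)\le\frac12(1-\sum\alpha_j)^2$.
\item If $Y$ is smooth at $x$ and $D$ has a smooth branch through $x$ with coefficient $1$, then $\epsilon(x)\le0$.
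\item Suppose that $Y$ is given near $x$ by $uv=t^e$, with $e\ge1$. If $x\notin D$ then $\epsilon(x)=1/e$. If near $x$ the divisor $D$ consists of one or both branches of $t=0$ with coefficient $1$, then $\epsilon(x)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Items (2) and (3) of Theorem \ref{BMY}.

(1) On the double cover $y=z^2$ we have $D'=\sum\alpha_j\{z^2=\varphi_j(t)\}$. Each of these curves has multiplicity $2$, so $2\epsilon(x)\le(1-\sum\alpha_j)^2$.

(2) Let the branch be $t=0$. On the cover $t=\tau^q$ the divisor $D'$ is a boundary, in which $\tau=0$ has coefficient $1$. Hence $q\epsilon(x)\le1$ for every $q\ge1$.

(3) Use the cover $(a,b)\mapsto(a^e,b^e,ab)$ by $\C^2$, which has degree $e$ and is unramified outside the origin. Then $D'$ is zero in the first case, and (2) applies to it in the second.
\end{proof}

\section{Some geometric results}\label{SecGeom}

Fix distinct points $z_1,\ldots,z_M\in\Pro^1(K)$ and rational weights $0<\alpha_i\le\frac12$, at least four of which equal $\frac12$. Write $\Omega=\{1,\ldots,M\}$, $w(I)=\sum_{i\in I}\alpha_i$ and $W=w(\Omega)$.

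We say that $I\subseteq\Omega$ is \emph{small} if $w(I)<W/2$, or if $w(I)=W/2$ and $1\notin I$. Exactly one of $I$ and its complement is small, singletons are small, and two small sets never cover $\Omega$. For $p\in C$, let $\Ocal_p$ be the local ring and $t$ a uniformizer.

\begin{lemma}\label{Coord}
For each $p\in C$ there is a coordinate on $\Pro^1_K$ in which all the $z_i$ belong to $\Ocal_p$ and, for every residue class modulo $t$, the set of $i$ with $z_i$ in that class is small.
\end{lemma}

\begin{proof}
Consider the stable model over $\Ocal_p$ of the line with its $M$ marked points. Each edge of the dual tree of the special fibre divides $\Omega$ in two parts; orient it towards the part that is not small. Some vertex has no outgoing edge. Contract all components except the corresponding one, and place $\infty$ in a residue class containing no $z_i$.
\end{proof}

We fix such a coordinate at each $p$, using the same one at almost all $p$. A \emph{cluster} at $p$ is a set $I\subset\Omega$ with $|I|\ge2$ which is a class for the relation $z_i\equiv z_j\pmod{t^r}$ for some $r\ge1$ (the word is borrowed from \cite{DDMM}). Its \emph{length} $e(I)$ is the number of such $r$. Clusters are small, two clusters at $p$ are nested or disjoint, and almost all $p$ have none. We have
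\begin{equation}\label{Contact}
\ord_p(z_i-z_j)=\sum_{I\ni i,j}e(I),
\end{equation}
and therefore
\begin{equation}\label{OrdCross}
\ord_p(z_i,z_{i'};z_j,z_{j'})=\sum_Ie(I)\bigl(\one_I(i)-\one_I(i')\bigr)\bigl(\one_I(j)-\one_I(j')\bigr),
\end{equation}
where both sums run over clusters at $p$.

The clusters at $p$, together with $\Omega$ and the singletons, form a tree under inclusion, so we can speak of parents and children. Every cluster has at least two children, and $\Omega$ has at least three. We say that two sets $I,R\subseteq\Omega$ \emph{cross} if $I\cap R$, $I\setminus R$, $R\setminus I$ and $\Omega\setminus(I\cup R)$ are all non-empty.

\begin{lemma}\label{Crossing}
If a cluster $I$ at $p$ crosses $R$, then there are distinct $i,i'\in R$ and distinct $j,j'\notin R$ with $\ord_p(z_i,z_{i'};z_j,z_{j'})=e(I)$.
\end{lemma}

\begin{proof}
Since $I$ has at least two children and meets both $R$ and its complement, we can choose $i\in R$ and $j\notin R$ in different children of $I$. Let $I^+$ be the parent of $I$. The complement of $I$ is divided into at least two parts, namely the other children of $I^+$ and, if it is not empty, $\Omega\setminus I^+$. Choose $i'\in R$ and $j'\notin R$ in different parts.

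A cluster strictly contained in $I$, or disjoint from $I$, contains at most one of the four indices. A cluster strictly containing $I$ contains at least three. So only $I$ contributes to Equation \eqref{OrdCross}.
\end{proof}

The chosen coordinates define a $\Pro^1$-bundle $P\to C$ on which the $z_i$ extend to sections $\sigma_i$. Unless a place is specified, $\sum_I$ will now denote a sum over all clusters at all places. Since $\sigma_i-\sigma_j$ is numerically a multiple of a fibre, Equation \eqref{Contact} gives, for $i\ne j$,
\begin{equation}\label{Inter}
\tfrac12(\sigma_i^2+\sigma_j^2)=\sigma_i\cdot\sigma_j=\sum_{I\ni i,j}e(I).
\end{equation}

A cluster $I$ of weight $w$ and length $e$ is \emph{light} if $w\le1$ and \emph{heavy} otherwise. We define its \emph{cost} by
$$
\kappa(I)=
\begin{cases}
\frac32(w-\frac12)^2&\text{if $I$ is light, $e\ge2$, and $\alpha_i=\frac12$ for some $i\in I$},\\[2pt]
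\frac34w^2&\text{if $I$ is any other light cluster},\\[2pt]
e(w-1)^2+\min\{\frac3e,\ w-1+\frac1e\}&\text{if $I$ is heavy}.
\end{cases}
$$
For example, two sections of weight $\frac12$ cost $\frac34$ when they cross transversally. When they are tangent they cost only $\frac38$, although their intersection number is larger.

\begin{proposition}\label{Main}
If $g\ge1$, then
$$
(W-2)\sum_i\alpha_i\sigma_i^2\le(W-2)(2g-2)+\sum_I\kappa(I).
$$
\end{proposition}

\begin{proof}
\emph{The surface.} Go through the heavy clusters at each place, from larger to smaller. For each such $I$, blow up $e(I)$ times in succession the common point of the sections $\sigma_i$, $i\in I$. Call the last exceptional curve $E_I$. The preceding $e(I)-1$ exceptional curves form a chain of $(-2)$-curves meeting no $\sigma_i$, and we contract them.

We obtain a normal projective surface $\pi:Y\to C$, on which we keep the notation $\sigma_i$. Each fibre is a reduced tree of rational curves, consisting of the strict transform $E_\Omega$ of the original fibre and the $E_I$. The curve $E_I$ meets the component of its parent at a node of the fibre, where $Y$ has equation $uv=t^{e(I)}$. The sections avoid the nodes and are transverse to the fibres. The points where several sections meet correspond to the maximal light clusters $J$. At such a point any two of these sections have contact of order at least $e(J)$.

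\emph{The boundary.} Call a heavy cluster \emph{marked} if it is contained in a heavy cluster $J$ at the same place (possibly itself) with $w(J)-1+1/e(J)<3/e(J)$. Let $\mathcal U$ be the set of unmarked heavy clusters and $\mathcal M$ the set of maximal marked ones. The minimum in $\kappa(I)$ is $3/e$ for $I\in\mathcal U$, and $w-1+1/e$ for $I\in\mathcal M$. For $I\in\mathcal M$ let $Z_I$ be the sum of the $E_J$ with $J\subseteq I$ heavy, and put
$$
D=\sum_i\alpha_i\sigma_i+\sum_{I\in\mathcal M}Z_I.
$$

The pair $(Y,D)$ is log canonical. Indeed, at a node it is toric. At any other point the sections present have total weight at most $1$, so $D$ is bounded by a convex combination of reduced normal crossing divisors, each made of the fibre and at most one section.

For $i\ne j$, the relative differential $d\log\frac{z-z_i}{z-z_j}$ is a non-zero section of $\Ocal_Y(K_{Y/C}+\sigma_i+\sigma_j)$. Taking two disjoint pairs of indices of weight $\frac12$, and using $g\ge1$, we see that a multiple of $K_Y+D$ is effective.

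\emph{The self-intersection.} On $P$ put $\bar\sigma=\frac1W\sum\alpha_i\sigma_i$ and let $\Phi$ be a fibre. Then $\bar\sigma^2=\frac1W\sum\alpha_i\sigma_i^2$ and $K_{P/C}\equiv-2\bar\sigma+(\bar\sigma^2)\Phi$. Hence
$$
H:=\Bigl(K_{P/C}+\sum\alpha_i\sigma_i\Bigr)^2=(W-2)\sum\alpha_i\sigma_i^2,
$$
which is the left side of the inequality to be proved.

On $Y$ put $L=K_{Y/C}+\sum\alpha_i\sigma_i$. Each blow-up belonging to $I$ lowers the square by $(w(I)-1)^2$, and the contractions do not change it. For $I\in\mathcal M$ we have $L\cdot Z_I=w(I)-1$ by adjunction and $Z_I^2=-1/e(I)$. The $Z_I$ are pairwise disjoint. Therefore
\begin{equation}\label{Square}
(K_Y+D)^2=H+2(W-2)(2g-2)-\sum_{I\text{ heavy}}e(w-1)^2+\sum_{I\in\mathcal M}\Bigl(2(w-1)-\frac1e\Bigr).
\end{equation}

\emph{The Euler number.} We integrate $\epsilon$ along the fibres. A fibre without clusters gives $2-W$.

Consider any other fibre, and say that it has $q$ unmarked components (including $E_\Omega$) and $m$ clusters in $\mathcal M$. The marked components, with all their points, contribute at most $0$ by Lemma \ref{Local}. The nodes between unmarked components contribute $\sum_{\mathcal U}1/e$. What is left of the fibre has Euler characteristic $2q-2(q-1)-m=2-m$, and it is met by sections of total weight $W-\sum_{\mathcal M}w$. Thus it contributes
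$$
2-W+\sum_{I\in\mathcal M}(w(I)-1)+\sum_J\bigl(\epsilon(x_J)-1+w(J)\bigr).
$$
Here the sums concern this fibre only, and $J$ runs over the maximal light clusters whose point $x_J$ lies on an unmarked component.

By Theorem \ref{BMY}(2), the term of $J$ is at most $\frac14w(J)^2$. If $e(J)\ge2$ and $J$ contains an index of weight $\frac12$, then by Lemma \ref{Local}(1) it is at most $\frac12(w(J)-\frac12)^2$. In both cases it is at most $\frac13\kappa(J)$. As costs are non-negative, we get
\begin{equation}\label{Euler}
\eorb(Y,D)\le(W-2)(2g-2)+\sum_{I\in\mathcal U}\frac1e+\sum_{I\in\mathcal M}(w-1)+\frac13\sum_{J\text{ light}}\kappa(J).
\end{equation}

Inserting \eqref{Square} and \eqref{Euler} in Theorem \ref{BMY}(1), we find that $H-(W-2)(2g-2)$ is at most
$$
\sum_{I\text{ heavy}}e(w-1)^2+\sum_{I\in\mathcal U}\frac3e+\sum_{I\in\mathcal M}\Bigl(w-1+\frac1e\Bigr)+\sum_{J\text{ light}}\kappa(J)\le\sum_I\kappa(I).
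$$
\end{proof}

\section{Proof of Theorem \ref{Cross} (Cross-Ratios)}\label{SecCross}

If $g=0$ we replace $K$ by a quadratic extension of genus one, which preserves the hypothesis. So we assume $g\ge1$.

Write $r=|A|$ and $s=|B|$. We apply Section \ref{SecGeom} to $A\cup B$, with weight $\frac12$ on $A$ and weight $\beta$ on $B$, where
$$
\beta=0.129\ \text{ if }(r,s)=(8,28),\qquad\beta=0.279\ \text{ if }(r,s)=(10,17).
$$
In both cases
\begin{equation}\label{Weights}
\beta<\tfrac13,\qquad\tfrac r2-1<s\beta<\tfrac r2,\qquad W=\tfrac r2+s\beta<10.
\end{equation}
We call a cluster \emph{mixed} if it meets both $A$ and $B$.

\begin{lemma}\label{Mixed}
Every mixed cluster has length at least $2$.
\end{lemma}

\begin{proof}
A cluster has weight at most $W/2$, which by \eqref{Weights} is less than both $r/2$ and $s\beta+\frac12$. So a mixed cluster contains neither all of $A$ nor all of $B$, and hence crosses $A$. Now use Lemma \ref{Crossing} and the hypothesis of Theorem \ref{Cross}.
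\end{proof}

The next lemma says that, for given intersection numbers, the cost is largest when the sections meet only two at a time, with the least contact allowed.

\begin{lemma}\label{Cost}
If a cluster $I$ has $a$ points in $A$ and $b$ points in $B$, then $\kappa(I)\le e(I)Q$, where
$$
Q=\frac34\binom a2+\frac34\beta^2ab+3\beta^2\binom b2.
$$
\end{lemma}

\begin{proof}
Write $e=e(I)$, $x=a/2$, $y=\beta b$ and $w=x+y<5$. Then
\begin{equation}\label{Qxy}
Q=\tfrac32\bigl(x^2-\tfrac12x+y^2+\beta y(x-1)\bigr).
\end{equation}

Suppose first that $I$ is light. There are three possibilities.
\begin{enumerate}
\item $a=0$ and $b\ge2$. Then $\kappa=\frac34\beta^2b^2\le\frac32\beta^2b(b-1)=Q$.
\item $a=2$ and $b=0$. Then $\kappa\le\frac34=Q$.
\item $a=1$ and $b\ge1$. Then $e\ge2$ by Lemma \ref{Mixed}, and $\kappa=\frac32\beta^2b^2\le\frac32\beta^2b(2b-1)=2Q$.
\end{enumerate}

Next suppose that $I$ is heavy and not mixed, and let $\alpha$ be the common weight of its points. We have $Q=\frac32w(w-\alpha)$ and $\kappa/e\le(w-1)^2+w$, so
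$$
Q-\kappa/e\ge\tfrac12w^2+(1-\tfrac32\alpha)w-1.
$$
This is positive, because either $\alpha<\frac13$ and $w>1$, or $\alpha=\frac12$ and $w\ge\frac32$.

Finally suppose that $I$ is heavy and mixed. Since $e\ge2$, it is enough to prove
\begin{equation}\label{Goal}
Q-(w-1)^2\ge\min\{\tfrac34,\ \tfrac12w-\tfrac14\}.
\end{equation}
If $a=1$ then $y>\frac12$ and $Q\ge\frac32y^2-\frac14y$, hence
$$
Q-(w-1)^2-(\tfrac12w-\tfrac14)\ge\tfrac14(2y-1)(y+1)>0.
$$
If $a\ge2$, Equation \eqref{Qxy} gives
$$
Q\ge\tfrac32\bigl((x-\tfrac14)^2+y^2\bigr)-\tfrac3{32}\ge\tfrac34(w-\tfrac14)^2-\tfrac3{32},
$$
so the left side of \eqref{Goal} is at least $-\frac14w^2+\frac{13}8w-\frac{67}{64}$. This concave function takes the values $\frac{21}{64},\frac{77}{64},\frac{53}{64}$ at $w=1,2,5$. The right side of \eqref{Goal} takes the values $\frac14,\frac34,\frac34$ there and is linear on $[1,2]$ and on $[2,5]$. This proves \eqref{Goal}.
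\end{proof}

Put $S_A=\sum_{i\in A}\sigma_i^2$ and $S_B=\sum_{i\in B}\sigma_i^2$. Summing Equation \eqref{Inter} over pairs, we obtain
$$
\sum_Ie\binom a2=\frac{r-1}2S_A,\qquad\sum_Ie\,ab=\frac{sS_A+rS_B}2,\qquad\sum_Ie\binom b2=\frac{s-1}2S_B.
$$
In particular $S_A,S_B\ge0$. Proposition \ref{Main} and Lemma \ref{Cost} give
\begin{align*}
(W-2)(\tfrac12S_A+\beta S_B)\le{}&(W-2)(2g-2)+\tfrac38(r-1)S_A\\
&+\tfrac38\beta^2(sS_A+rS_B)+\tfrac32\beta^2(s-1)S_B.
\end{align*}
After collecting terms this reads
$$
\eta_AS_A+\beta\eta_BS_B\le4(W-2)(g-1),
$$
where
$$
\eta_A=s\beta\Bigl(1-\frac{3\beta}4\Bigr)-\frac{r+5}4,\qquad\eta_B=r-4-\beta\Bigl(s+\frac{3(r-4)}4\Bigr).
$$
For $(r,s)=(8,28)$ we have $\eta_A=0.012539$ and $\eta_B=0.001$. For $(r,s)=(10,17)$ we have $\eta_A=0.00052725$ and $\eta_B=0.0015$. These values are exact and positive.

Hence $S_A$ and $S_B$, and with them $\sum_Ie(I)$, are at most an absolute constant times $g-1$. By Equation \eqref{OrdCross} every cross-ratio has degree at most $\sum_Ie(I)$. This completes the proof of Theorem \ref{Cross}.

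\section{Proofs of results related to powers}\label{SecPowers}

By a \emph{constant line} we mean a set $u+vF$ with $u\in K$ and $v\in K^*$. Two distinct elements of $K$ lie on exactly one constant line. A set $T\subseteq K$ lies on a constant line if and only if all cross-ratios of $T\cup\{\infty\}$ are constant.

Observe that if $L\in K[X]$ has degree one, its root can be represented by a vector $a$ with $[a,(x,1)]=L(x)$, while $\infty=(1,0)$ satisfies $[\infty,(x,1)]=1$. Suppose that $A$ consists of $\infty$ and the roots of some polynomials $L$, all of which take non-zero $k$-th power values on $B\subset K$. Then the cross-ratios $(a,a';b,b')$ are $k$-th powers, so they have no simple zeroes.

\begin{proof}[Proof of Theorem \ref{Fermat}]
Suppose that there is a set $B$ of $28$ solutions, and let $A=\{\infty,r_1,\ldots,r_7\}$. If $g\le1$, Theorem \ref{Cross} puts the $r_i$ on a constant line, contrary to the hypothesis.

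Now let $g\ge2$. After an affine change of the variable, $r_1=0$ and $r_2=1$. Fix distinct $b,b'\in B$. The solutions lift to $K$-rational points of the smooth projective curve $\Gamma\subset\Pro^7$ with affine equations
$$
y_i^k=\frac{x-r_i}{b-r_i},\qquad i=1,\ldots,7.
$$
It is a Galois cover of $\Pro^1$ of degree $k^7$, branched with index $k$ over each point of $A$. Its genus $\gamma$ satisfies $2\gamma-2=k^6(6k-8)>0$.

The curve $\Gamma$ is not isotrivial. Otherwise, over $\overline K$ it would descend to $F$ together with its automorphisms, hence together with its quotient and the branch points, and $A$ would have constant cross-ratios.

By Theorem \ref{Cross}, the cross-ratios of $A\cup B$ have degree at most $c(g-1)$. This has two consequences. First, the functions $(b'-r_i)/(b-r_i)$ are $k$-th powers, and they are not all constant because the $r_i$ do not all lie on the constant line through $b$ and $b'$. So $k\le c(g-1)$, and $\gamma$ is bounded in terms of $g$. Second, outside a set of places of size bounded in terms of $g$, all these cross-ratios are units. At such a place $r_1,\ldots,r_7,b$ are integral and have distinct residues, so $\Gamma$ has good reduction.

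By \cite[Theorem 4.2]{Caporaso1}, the number of $K$-rational points on a non-isotrivial curve of genus $\gamma\ge2$ is bounded in terms of $\gamma$, $g$ and the number of places of bad reduction. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dio}]
Let $\iota$ be the involution $x\mapsto-n/x$, so that $\iota(a)$ is the root of $aX+n$. We will prove that, when $S$ is large enough,
\begin{equation}\label{Claim}
\text{some constant line $\Lambda$ contains $S$ and at least three points of $\iota(S)$.}
\end{equation}
This suffices. Indeed, write $\Lambda=u+vF$. In the coordinate $(x-u)/v$ the M\"obius map $\iota$ sends three constants to constants, so it is defined over $F$. Hence $0=\iota(\infty)\in\Lambda$ and $\Lambda=vF$. Taking $a\in S$ with $\iota(a)\in\Lambda$ we get $n=-a\,\iota(a)\in v^2F$, which was excluded.

Suppose that $g\le1$ and $|S|\ge27$. Divide $S$ into the classes $S\cap\{a,\iota(a)\}$, of size one or two. By taking whole classes and at most one half of a class, we can choose $I\subset S$ with $|I|=9$ such that $T=S\setminus(I\cup\iota(I))$ omits at most $10$ elements of $S$. Apply Theorem \ref{Cross} to $A=\{\infty\}\cup\iota(I)$ and to each subset $B\subseteq T$ of $17$ elements. It shows that $\iota(I)\cup T$ lies on a constant line $\Lambda$.

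The set $T$ is a union of classes, so we can choose $I'\subset T$ in the same way. Put $T'=S\setminus(I'\cup\iota(I'))$. Again $\iota(I')\cup T'$ lies on a constant line, and this line is $\Lambda$ because $|T\cap T'|\ge7$. Since $T\cup T'=S$, we have proved \eqref{Claim}.

Now suppose that $g\ge2$ and $|S|>\max\{N(g)+14,\ 4g+6\}$. For any $I\subset S$ with $|I|=7$, the polynomials $aX+n$, $a\in I$, take non-zero $k$-th power values on $S\setminus(I\cup\iota(I))$. By Theorem \ref{Fermat}, $\iota(I)$ lies on a constant line. Therefore all of $\iota(S)$ lies on a constant line $\Lambda=u+vF$.

Take distinct $b,b'\in S$ and put $\xi=(b-u)/v$ and $\xi'=(b'-u)/v$. Assume that they are not both constant, say $d=\deg\xi\ge\max\{1,\deg\xi'\}$. The elements of $S$ other than $b,b',\iota(b),\iota(b')$ provide $q=4g+3$ constants $\lambda$ for which $(\xi-\lambda)/(\xi'-\lambda)$ is a non-zero $k$-th power. Any simple zero of one of these $\xi-\lambda$ is thus a zero of $\xi-\xi'$, and there are at most $2d$ such points. So the $q$ fibres of $\xi$ contain at most $qd/2+d$ distinct points. The Riemann--Hurwitz formula gives
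$$
2g-2+2d\ge qd/2-d,
$$
that is, $(4g-3)d\le4g-4$, a contradiction. Hence $S\subseteq\Lambda$, and \eqref{Claim} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sums}]
Take $\iota(x)=-x$ and the polynomials $X+a$. The argument given above for $g\le1$ proves \eqref{Claim} without change. Then $\Lambda$ contains $a$ and $-a$ for some $a$, hence it contains $0$, and $\Lambda=fF$ for some $f$.
\end{proof}

\section{Proof of Theorem \ref{Dist} (Rational Distances)}\label{SecDist}

Let $K=K_0(\sqrt{-1})$ and let $z\mapsto\bar z$ be its conjugation over $K_0$. We identify $(x,y)\in K_0^2$ with $z=x+y\sqrt{-1}$. Represent $z\in S$ by the vector $U=(z,1)$, and $\infty$ by $U=(1,0)$. For any two distinct points of $S\cup\{\infty\}$, the product $[U,U'][\bar U,\bar U']$ is a non-zero square. To each point we attach the vector
$$
U^{59}\otimes\bar U\in\operatorname{Sym}^{59}(K^2)\otimes K^2\cong K^{120}.
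$$
For a finite point its coordinates are $z^a$ and $z^a\bar z$, $0\le a\le59$.

\begin{proposition}\label{Basis}
Let $u_1,\ldots,u_{120}\in S\cup\{\infty\}$. If the determinant $\Delta$ of the attached vectors is not zero, then all cross-ratios of the $u_i$ are constant.
\end{proposition}

In proving this we may assume $g=1$, since $\R(t)$ embeds in the function field of a real elliptic curve. Put $v_i=\bar u_i$. We apply Section \ref{SecGeom} to both configurations $u=(u_i)$ and $v=(v_i)$, with all weights $\frac12$. For $v$ at $p$ we use the conjugate of the coordinate chosen for $u$ at $\bar p$. Then the sum $\sum_Ie(I)\binom{|I|}2$ has the same value for $u$ and for $v$. We call a cluster \emph{odd} if its length is odd.

\begin{lemma}\label{Parity}
At each place, $u$ and $v$ have the same odd clusters.
\end{lemma}

\begin{proof}
By Equation \eqref{OrdCross} and Lemma \ref{Crossing}, a set $R$ crosses no odd cluster of $u$ if and only if $\ord_p(u_i,u_{i'};u_j,u_{j'})$ is even for all distinct $i,i'\in R$ and distinct $j,j'\notin R$. The same holds for $v$. The product of corresponding cross-ratios of $u$ and $v$ is a square. Hence a set crosses an odd cluster of $u$ if and only if it crosses an odd cluster of $v$.

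Let $I$ be an odd cluster of $u$. It crosses no cluster of $u$, hence no odd cluster of $v$. As two small sets do not cover $\Omega$, it is nested with or disjoint from every odd cluster of $v$.

Suppose that $I$ is not one of them. Consider the tree formed by the odd clusters of $v$, the set $I$, the singletons and $\Omega$. Let $I_1$ be a child of $I$, and let $I_2\ne I$ be a child of the parent of $I$. Then $I_1\cup I_2$ crosses no odd cluster of $v$. But it crosses $I$, since $I_1\ne I$ and the small sets $I,I_2$ do not cover $\Omega$. This is a contradiction. The other inclusion follows by symmetry.
\end{proof}

These common clusters force zeroes of $\Delta$. We count them as in the determinant method of Bombieri and Pila \cite{BP}. For a cluster $I$ of $u$, write $m=|I|$, $e=e(I)$, and let $\delta\in\{0,1\}$ be the parity of $e$. Put
$$
h(m)=\sum_{j=0}^{m-1}\Bigl\lfloor\frac j2\Bigr\rfloor=\frac12\binom m2-\frac12\Bigl\lfloor\frac m2\Bigr\rfloor.
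$$

\begin{lemma}\label{Det}
Summing over the clusters of $u$ at all places, we have
$$
\sum_I\left(\delta\Bigl\lfloor\frac m2\Bigr\rfloor-\frac e2\Bigl\lfloor\frac m2\Bigr\rfloor-\frac{e\,m(m-1)}{476}\right)\le0.
$$
\end{lemma}

\begin{proof}
Let $U_i,V_i$ be vectors representing $u_i,v_i$, so that $\Delta=\det(U_i^{59}\otimes V_i)$. Consider
$$
\Psi=\frac{\Delta^{119}}{\prod_{i<j}[U_i,U_j]^{59}[V_i,V_j]}\in K^*.
$$
It is homogeneous of degree zero in each $U_i$ and each $V_i$, and invariant under $SL_2\times SL_2$. So at a place $p$ we may compute it in the coordinates chosen for $u$ and $v$, with $U_i=(u_i,1)$ and $V_i=(v_i,1)$. We claim that then
\begin{equation}\label{OrdDelta}
\ord_p\Delta\ge\sum_{I\text{ at }p}\Bigl(e\,h(m)+\delta\Bigl\lfloor\frac m2\Bigr\rfloor\Bigr).
\end{equation}

Let $I$ be a cluster of $u$ at $p$, or $\Omega$. Let $d$ be the sum of the lengths of the clusters of $u$ containing $I$, and $d'$ the number of odd ones among them. Choose $i_0\in I$ and consider the functions on $I$
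$$
u^I(i)=\frac{u_i-u_{i_0}}{t^{d}},\qquad v^I(i)=\frac{v_i-v_{i_0}}{t^{d'}}.
$$
They take values in $\Ocal_p$, by Equation \eqref{Contact} and Lemma \ref{Parity}. Let $N_I\subseteq\Ocal_p^I$ be the module generated by $(u^I)^a(v^I)^b$ for $a\ge0$ and $b\in\{0,1\}$. It does not depend on $i_0$. Let $\lambda(I)\ge0$ be the least order of a determinant of $|I|$ elements of $N_I$. Clearly $\ord_p\Delta\ge\lambda(\Omega)$.

Let $J$ be a child of $I$ which is a cluster, with invariants $m,e,\delta$. The restriction of $N_I$ to $J$ is generated by the functions $t^{ea+\delta b}(u^J)^a(v^J)^b$. For $m$ distinct pairs $(a,b)$ we have $\sum a\ge h(m)$ and $\sum(a+b)\ge h(m)+\lfloor m/2\rfloor$. Also $ea+\delta b=(e-\delta)a+\delta(a+b)$. Hence any determinant of $m$ elements of this restriction has order at least
$$
\lambda(J)+e\,h(m)+\delta\lfloor m/2\rfloor.
$$
By Laplace expansion along the children of $I$, the number $\lambda(I)$ is at least the sum of these quantities. Induction on the tree proves \eqref{OrdDelta}.

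Now $\sum_p\ord_p\Psi=0$. Using Equation \eqref{Contact} for the denominator, we get
$$
119\sum_I\Bigl(e\,h(m)+\delta\Bigl\lfloor\frac m2\Bigr\rfloor\Bigr)\le(59+1)\sum_Ie\binom m2.
$$
Dividing by $119$ and substituting the value of $h(m)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Basis}]
Here $W=60$, and $\sum\alpha_i\sigma_i^2=\frac1{119}\sum_Ie\binom m2$ by Equation \eqref{Inter}. As $g=1$, Proposition \ref{Main} becomes
\begin{equation}\label{Half}
\sum_I\left(e\Bigl(\frac{3m}4-1-\frac{3m(m-1)}{476}\Bigr)-\kappa'\right)\le0.
\end{equation}
In this formula $\kappa'=\frac34$ if $m=2$ and $e=1$; $\kappa'=\frac38$ if $m=2$ and $e\ge2$; and $\kappa'=\min\{\frac3e,\frac m2-1+\frac1e\}$ if $m\ge3$. Adding $\frac{19}{32}$ times the inequality of Lemma \ref{Det} to \eqref{Half}, we obtain
\begin{equation}\label{Final}
\sum_I\Bigl(e\,G(m)+\frac{19}{32}\delta\Bigl\lfloor\frac m2\Bigr\rfloor-\kappa'\Bigr)\le0,
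\end{equation}
where
$$
G(m)=\frac{3m}4-1-\frac{19}{64}\Bigl\lfloor\frac m2\Bigr\rfloor-\frac{115\,m(m-1)}{15232}.
$$
Clusters are small, so $2\le m\le60$. We have
$$
G(2)>0.188,\quad G(3)>0.907,\quad G(4)>1.3,\quad G(m)>1.85\ \text{ for }5\le m\le60.
$$
For the last bound, replace $\lfloor m/2\rfloor$ by $m/2$ and evaluate the resulting concave function at $5$ and $60$.

We check that every term of \eqref{Final} is positive. If $e\ge2$, then $eG(2)>\frac38$, while $eG(m)>\frac32\ge\kappa'$ for $m\ge3$. If $e=1$, the comparison is as follows:
$$
\begin{array}{c|cccc}
m&2&3&4&\ge5\\\hline
G(m)+\frac{19}{32}\lfloor m/2\rfloor&>0.78&>1.5007&>2.4&>3.03\\
\kappa'&0.75&1.5&2&\le3
\end{array}
$$
So $u$ has no clusters at all, and by Equation \eqref{OrdCross} its cross-ratios are constant.
\end{proof}

We can now prove Theorem \ref{Dist}. Suppose first that the vectors attached to $S\cup\{\infty\}$ span $K^{120}$. Any four of them are linearly independent, because the corresponding $U^{59}$ are. Thus for distinct $z_1,z_2,z_3\in S$ we can complete the vectors of $\infty,z_1,z_2,z_3$ to a basis of attached vectors. Proposition \ref{Basis} gives $(z_3-z_1)/(z_2-z_1)\in\C$. Hence $S\subseteq z_1+(z_2-z_1)\C$, which is Case (1).

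Otherwise there are $P,Q\in K[X]$ of degree at most $59$, not both zero, with $Q(z)\bar z=P(z)$ for all $z\in S$. If $Q=0$ then $|S|\le59$. If $Q\ne0$, write $P/Q=P_1/Q_1$ in lowest terms, and let $d\le59$ be the degree of this rational function. The common factor of $P$ and $Q$ has degree at most $59-d$. So all but at most $59-d$ points of $S$ satisfy
\begin{equation}\label{Graph}
\bar z=P_1(z)/Q_1(z).
\end{equation}

If $d\le1$, then $Q_1(z)\bar z-P_1(z)$ is a non-zero $K$-linear combination of $x^2+y^2$, $x$, $y$ and $1$. Its real or its imaginary part is a non-zero combination with coefficients in $K_0$. So the solutions of \eqref{Graph} lie on a line or a circle, and we are in Case (2).

If $d\ge2$, we use a theorem of Khavinson and Neumann \cite{KN}: for a complex rational function $\rho$ of degree $d\ge2$, the equation $\bar z=\rho(z)$ has at most $5d-5$ solutions in $\C$. Specialization at a general real point of the curve commutes with conjugation, preserves the degree of $P_1/Q_1$, and keeps any given finite set of solutions distinct. So \eqref{Graph} has at most $5d-5$ solutions in $K$. Therefore
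$$
|S|\le(59-d)+(5d-5)\le290,
$$
which is Case (3). This completes the proof of Theorem \ref{Dist}.

\end{document}
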